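\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title{Chord diagrams, comparable words, and bypasses along the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mathews proved that a contact element in the $\Z_2$ sutured Floer homology of a solid torus with longitudinal sutures, expanded in a natural basis indexed by words, has a least and a greatest word, and that these give a bijection between contact elements and comparable pairs of words. We give a short proof. A bypass move next to the boundary of a meridional disc acts as $1+L$, where $L$ is an order-preserving map on words. This allows a three-case induction to replace the bypass systems of the original argument.
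\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Chord diagrams and words}
\label{sec_diagrams}

The main theorem of Mathews' paper \cite{M1} says that a chord diagram is encoded by two words. Our purpose is to give a simple proof. We begin with the elementary objects involved, all taken from \cite{M1}.

\begin{defn}[Chord diagram]
Mark $2n+2$ points on the boundary of a disc and number them anticlockwise, modulo $2n+2$, from a \emph{base point} $0$. A \emph{chord diagram} joins them in pairs by $n+1$ disjoint chords, considered up to isotopy.
\end{defn}

The boundary arcs $P_i = [2i-1,2i]$, indexed modulo $n+1$, are \emph{positive}, and the others are \emph{negative}. (The numbering in \cite{M1} is clockwise, but the signs are the same.) Naming one positive arc names them all, and fixes the base point. Each of the $n+2$ regions of a diagram takes the sign of its boundary arcs, and the \emph{euler class} $e$ is the number of positive regions minus the number of negative ones. Every chord is a side of a positive region, so a diagram is determined by which positive arcs share a region.

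Inserting a short chord with both ends in one boundary arc cuts that arc into three pieces.

\begin{defn}[Creation operators]
The operator $B_-$ inserts a short chord in $P_0$ and names the two end pieces $P_0$ and $P_1$. The operator $B_+$ inserts a short chord in $[0,1]$ and names the middle piece $P_0$. For a word $w = s_1 \cdots s_n$ on $\{-,+\}$, put $\Gamma_w = B_{s_1} \cdots B_{s_n} \Gamma_\emptyset$, where $\Gamma_\emptyset$ is the diagram with one chord.
\end{defn}

Thus $B_-$ creates a chord $(0,1)$, and the old base point becomes $2$; while $B_+$ creates a chord $(-1,0)$, and the old base point becomes $-2$.

Let $W(n_-,n_+)$ be the set of words with $n_-$ minus signs and $n_+$ plus signs. Throughout, $n = n_- + n_+$ and $e = n_+ - n_-$.

\begin{defn}[Partial order]
For $a,b \in W(n_-,n_+)$, write $a \preceq b$, and call $(a,b)$ a \emph{comparable pair}, if for each $i$ the $i$th minus sign comes no later in $a$ than in $b$.
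\end{defn}

Equivalently, for each $k$, the sum of the first $k$ signs of $a$ is at most that of $b$. The lexicographic order, with $-$ before $+$, refines $\preceq$.

\subsection{Contact elements and the main theorem}

\subsubsection{What we need from $SFH$}

Let $(T,n)$ be the solid torus with $2n$ longitudinal sutures. As in \cite{M1}, $SFH(T,n)$ is its sutured Floer homology over $\Z_2$, with the orientation reversal appropriate to contact elements. By a \emph{contact element} we mean the invariant \cite{HKM09} of a tight contact structure.

We quote only the following background, on which the statement of the main theorem already rests. See \cite[theorem 1.1 and section 7]{HKM08}, together with \cite{Hon02, HKM09, Ju08}.

\begin{thm}[Honda--Kazez--Mati\'{c}, Juh\'{a}sz]\
\label{thm_background}
\begin{enumerate}
\item The space $SFH(T,n+1)$ has dimension $2^n$, and splits over spin-c structures into summands $SFH(T,n+1,e)$.
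\item Isotopy classes of tight contact structures on $(T,n+1)$ correspond to chord diagrams $\Gamma$ with $n+1$ chords. If $\Gamma$ has euler class $e$, its contact element $c(\Gamma)$ lies in $SFH(T,n+1,e)$. Also $c(\Gamma_\emptyset) \neq 0$.
\item Let $K$ be a set of disjoint properly embedded arcs dividing an annulus into alternately signed regions, with $2k>0$ inner endpoints, $2l>0$ outer endpoints, and base points consistent with the signs. Then there is a linear map
\[
 SFH(T,k) \To SFH(T,l) \quad \text{with} \quad c(\Gamma) \mapsto c(\Gamma \cup K)
\]
for every diagram $\Gamma$ with $k$ chords. Here $c(\Gamma \cup K) = 0$ if $\Gamma \cup K$ contains a closed loop.
\end{enumerate}
\end{thm}

We call such a $K$ a \emph{collar}. Inserting a short chord, or joining two adjacent marked points, amounts to attaching a collar, and so induces a linear map.

\subsubsection{First and last words}

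Put $v_w = c(\Gamma_w)$. We will check that the $v_w$ with $w \in W(n_-,n_+)$ form a basis of $SFH(T,n+1,e)$. A word $w$ \emph{occurs} in a vector $x$ if $v_w$ has coefficient $1$ in $x$.

\begin{thm}[Main theorem, Mathews \cite{M1}]
\label{thm_main}
The contact elements of distinct chord diagrams with $n+1$ chords are distinct and nonzero. If $w_-$ and $w_+$ are the lexicographically first and last words occurring in a contact element $x \in SFH(T,n+1,e)$, then every word $w$ occurring in $x$ satisfies $w_- \preceq w \preceq w_+$. The map $x \mapsto (w_-,w_+)$ is a bijection
\[
\left\{ \begin{array}{c} \text{Contact elements} \\ \text{in } SFH(T,n+1,e) \end{array} \right\}
\To
\left\{ \begin{array}{c} \text{Comparable pairs} \\ \text{in } W(n_-,n_+) \end{array} \right\}.
\]
\end{thm}

Say that $x$ \emph{runs from $a$ to $b$} if $a$ and $b$ occur in $x$, and every word $w$ occurring in $x$ satisfies $a \preceq w \preceq b$. As in \cite{M1}, the theorem follows from a construction and a count.

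\begin{prop}[Realising a pair]
\label{prop_realise}
For every comparable pair $(a,b)$, some contact element runs from $a$ to $b$.
\end{prop}

\begin{prop}[Enough pairs]
\label{prop_count}
There are at least as many comparable pairs of words of length $n$ as chord diagrams with $n+1$ chords.
\end{prop}

\subsubsection{One bypass at a time}

The difficulty lies in proposition \ref{prop_realise}. Mathews obtains the required diagram from $\Gamma_a$ by many simultaneous bypass moves. To do so he classifies attaching arcs on basis diagrams, proves that certain types persist under surgery, introduces generalised attaching arcs and nicely ordered sequences of them, follows these through successive surgeries, and extracts a minimal subsystem. The extension to $\Z$ coefficients in \cite[section 3.7]{M2} relies on the same construction. Chord diagrams have other algebraic descriptions \cite{Fink, HT}, but we know of no other proof of theorem \ref{thm_main}.

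We use a single bypass move at each step, across three consecutive strands next to the boundary. Such a move can be made on every diagram at once, so it is a linear operator. It turns out to be $1+L_i$, where $L_i$ slides the $i$th minus sign of a word leftwards until it meets another minus sign or the start of the word. Since $L_i$ preserves $\preceq$ and only lowers words, bounds on the words in $x + L_i x$ are automatic. It remains only to arrange that the two extreme terms do not cancel.

\subsection{Structure of this paper, attributions}

Section \ref{sec_first} derives the basis and the bypass relation from theorem \ref{thm_background}. These facts and their proofs come from \cite{HKM08, M1}; we include them so that no lemma of \cite{M1} is assumed. Section \ref{sec_operators} computes the operators we need. Section \ref{sec_main} proves the two propositions and the theorem.

Several ingredients are due to Mathews. The plan of constructing and then counting, and the idea of reversing a bypass move between basis diagrams to obtain their sum, are from \cite{M1}. Our $S_i$ is one of his westside creation operators, and $L_i$ is a westside annihilation followed by a creation. The encoding of words by monotone sequences is in \cite[section 2]{M2}, as is a related Temperley--Lieb representation. The $L_i$ also arise as the standard generators of the monoid of nondecreasing parking functions \cite{HiT}. Our count is the classical splitting of a Dyck path into two non-crossing paths. What we believe to be new is the induction of section \ref{sec_induction}.

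\section{Preliminary steps}
\label{sec_first}

\subsection{The basis}

For diagrams with at least two chords, let $A_+$ join the points $-1,0$ and take $2$ as the new base point. Let $A_-$ join the points $0,1$ and take $-2$ as the new base point. Then $A_\pm B_\mp \Gamma = \Gamma$, while $A_\pm B_\pm \Gamma$ has a closed loop. So the induced linear maps satisfy
\begin{equation}
\label{eqn_annihilation}
 A_\pm v_{\mp w} = v_w, \qquad A_\pm v_{\pm w} = 0.
\end{equation}

\begin{lem}[Basis]
\label{lem_basis}
The $v_w$ with $w$ of length $n$ form a basis of $SFH(T,n+1)$.
\end{lem}

\begin{proof}
There are $2^n$ of them, so it suffices to prove independence. For $n=0$ we have $v_\emptyset \neq 0$. For $n>0$, apply $A_+$ and $A_-$ to a linear relation; by (\ref{eqn_annihilation}) and induction, all its coefficients vanish.
\end{proof}

\subsection{The bypass relation}

Six points can be joined by three parallel chords in three ways. Listing chords by their endpoints, these are
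\[
 \Gamma_{-+} = \{01,\, 25,\, 34\}, \qquad \Gamma_{+-} = \{05,\, 14,\, 23\}, \qquad \Theta = \{12,\, 03,\, 45\}.
\]

\begin{lem}[Bypass relation]
\label{lem_bypass}
Suppose a chord diagram $\Gamma$ meets an interior disc in three parallel arcs. Let $\Gamma', \Gamma''$ be obtained by substituting the other two patterns in that disc. Then $c(\Gamma) + c(\Gamma') + c(\Gamma'') = 0$.
\end{lem}

\begin{proof}
We have $A_+ \Theta = \{03,\, 12\} = \Gamma_+$ and $A_- \Theta = \{01,\, 23\} = \Gamma_-$. By (\ref{eqn_annihilation}) and lemma \ref{lem_basis}, $c(\Theta) = v_{-+} + v_{+-}$. To this equation apply the collar formed by the part of $\Gamma$ outside the interior disc.
\end{proof}

\section{Operators on basis chord diagrams}
\label{sec_operators}

\subsection{Words as sequences}

For $w \in W(n_-,n_+)$, let $w(i)$ be the number of plus signs before the $i$th minus sign, and set $w(0) = 0$ and $w(n_- + 1) = n_+$. This identifies $W(n_-,n_+)$ with the set of integer sequences
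\[
 0 = w(0) \leq w(1) \leq \cdots \leq w(n_-) \leq w(n_- + 1) = n_+.
\]
The $i$th minus sign is in position $i + w(i)$, so $a \preceq b$ means that $a(i) \leq b(i)$ for all $i$.

The sequence can be seen directly in $\Gamma_w$, whose positive arcs we list as $P_{-n_+}, \ldots, P_0, \ldots, P_{n_-}$.

\begin{lem}[Shape of a basis diagram]
\label{lem_shape}
In $\Gamma_w$, the arcs $P_0, P_{-1}, \ldots, P_{-n_+}$ lie in distinct regions, and for $0 \leq i \leq n_-$ the arc $P_i$ lies in the region of $P_{-w(i)}$.
\end{lem}

\begin{proof}
This holds for the empty word; suppose it holds for $w$. The operator $B_-$ splits $P_0$ into arcs $P_0, P_1$ of one region, and renames $P_i$ as $P_{i+1}$ for $1 \leq i \leq n_-$. Correspondingly, prefixing a minus sign inserts an entry $0$ before $w(1)$. The operator $B_+$ renames $P_{-j}$ as $P_{-j-1}$ for $0 \leq j \leq n_+$, and puts the new $P_0$ in a region by itself. Correspondingly, prefixing a plus sign adds $1$ to each of $w(1), \ldots, w(n_-)$.
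\end{proof}

This description determines $\Gamma_w$. It also shows that $n_+ + 1$ of the $n+2$ regions are positive, so that the euler class is $n_+ - n_-$. By lemma \ref{lem_basis}, the $v_w$ with $w \in W(n_-,n_+)$ therefore form a basis of $SFH(T,n+1,e)$.

\subsection{Bypasses along the boundary}

Define two operations on $w \in W(n_-,n_+)$:
\begin{itemize}
\item for $1 \leq i \leq n_- + 1$, the operation $S_i$ \emph{inserts} a new $i$th entry equal to $w(i-1)$;
\item for $1 \leq i \leq n_-$, the operation $L_i$ \emph{lowers} the $i$th entry to $w(i-1)$.
\end{itemize}
Both preserve $\preceq$, and $S_i$ is injective. Extend them linearly to $SFH(T,n+1,e)$ by $S_i v_w = v_{S_i w}$ and $L_i v_w = v_{L_i w}$.

\begin{lem}[Operators on contact elements]
\label{lem_operators}
If $x \in SFH(T,n+1,e)$ is a contact element, then $S_i x$ is a contact element, and $x + L_i x$ is a contact element or zero.
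\end{lem}

\begin{proof}
Let $x = c(\Gamma)$. Consider the collar which inserts a short chord in $P_{i-1}$ and names the two end pieces $P_{i-1}, P_i$. These pieces lie in one region, so by lemma \ref{lem_shape} the collar takes each $\Gamma_w$ to $\Gamma_{S_i w}$. It therefore induces $S_i$, and it takes $\Gamma$ to a chord diagram with contact element $S_i x$.

Next let $r,s,t$ be the points $2i-2$, $2i-1$, $2i$, so that $P_{i-1}$ ends at $r$ and $P_i = [s,t]$. Consider three collars, with base points $0$ and $0'$, which join each inner point $k \neq r,s,t$ radially to the corresponding outer point $k'$, and whose remaining arcs are as follows (figure \ref{fig_collars}):
\[
 K_0: \; rr',\, ss',\, tt'; \qquad K_1: \; st,\, rt',\, r's'; \qquad K_2: \; rs,\, tr',\, s't'.
\]
The collar $K_0$ changes nothing. The collar $K_1$ caps off the old $P_i$ and puts the new $P_i$ in the region of $P_{i-1}$. On $\Gamma_w$ this makes no closed loop, because the region of the old $P_i$ has another arc, $P_{-w(i)}$. By lemma \ref{lem_shape}, $\Gamma_w \cup K_1 = \Gamma_{L_i w}$, so $K_1$ induces $L_i$. The three collars differ by the three patterns of lemma \ref{lem_bypass}, and hence $x + L_i x = c(\Gamma \cup K_2)$.
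\end{proof}

\begin{figure}[tbh]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \k in {0,1,2}{
 \begin{scope}[shift={(5*\k,0)}]
  \draw[gray] (-0.9,0) -- (2.6,0);
  \draw[gray] (-0.9,2) -- (2.6,2);
  \node at (0,-0.3) {$r$}; \node at (1,-0.3) {$s$}; \node at (2,-0.3) {$t$};
  \node at (0,2.35) {$r'$}; \node at (1,2.35) {$s'$}; \node at (2,2.35) {$t'$};
  \node at (-0.5,1) {$+$};
  \node at (1,-1) {$K_{\k}$};
 \end{scope}
}
\draw[thick] (0,0) -- (0,2) (1,0) -- (1,2) (2,0) -- (2,2);
\node at (1.5,1) {$+$};
\begin{scope}[shift={(5,0)}]
 \draw[thick] (1,0) arc (180:0:0.5);
 \draw[thick] (0,2) arc (180:360:0.5);
 \draw[thick] (0,0) .. controls (0,1.2) and (2,0.8) .. (2,2);
 \node at (1.5,0.22) {$+$};
\end{scope}
\begin{scope}[shift={(10,0)}]
 \draw[thick] (0,0) arc (180:0:0.5);
 \draw[thick] (1,2) arc (180:360:0.5);
 \draw[thick] (2,0) .. controls (2,1.2) and (0,0.8) .. (0,2);
 \node at (1.5,1.78) {$+$};
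\end{scope}
\end{tikzpicture}
\caption{The collars inducing $1$, $L_i$ and $1+L_i$. The inner boundary is at the bottom.}
\label{fig_collars}
\end{figure}

\section{Main result and consequences}
\label{sec_main}

\subsection{Realising a comparable pair}
\label{sec_induction}

\begin{proof}[Proof of proposition \ref{prop_realise}]
We use induction on the length of the words and, for fixed length, on $\sum_j (b(j) - a(j))$. If $a=b$, take $v_a$. Otherwise $a$ contains both signs. Let $i$ be the number of minus signs before its first plus sign, so that
\[
 0 = a(0) = \cdots = a(i) < a(i+1).
\]

\emph{Case 1: $i=0$.} Then $b(1) \geq a(1) > 0$, so both words begin with a plus sign. Delete it to obtain $a' \preceq b'$. By induction a contact element $x$ runs from $a'$ to $b'$, and then the contact element $B_+ x$ runs from $a$ to $b$.

\emph{Case 2: $i \geq 1$ and $b(i-1) = b(i)$.} Delete the $i$th entries to obtain $a' \preceq b'$ with $S_i a' = a$ and $S_i b' = b$. By induction a contact element $x$ runs from $a'$ to $b'$. As $S_i$ is injective and order-preserving on words, $S_i x$ runs from $a$ to $b$. It is a contact element by lemma \ref{lem_operators}.

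\emph{Case 3: $i \geq 1$ and $b(i-1) < b(i)$.} Obtain $a'$ from $a$ by raising the $i$th entry to
\[
 a'(i) = \min \{ a(i+1),\, b(i) \} > 0.
\]
This sequence is still nondecreasing, with $a \prec a' \preceq b$ and $L_i a' = a$. By induction a contact element $x$ runs from $a'$ to $b$. Every word $w$ occurring in $x$ satisfies
\[
 a \prec w \preceq b \qquad \text{and} \qquad a = L_i a' \preceq L_i w \preceq L_i b \prec b.
\]
So all words of $x + L_i x$ lie between $a$ and $b$. Moreover $b$ occurs in $x$ but not in $L_i x$, and $a$ does not occur in $x$.

To see that $a$ occurs in $L_i x$, suppose $w$ occurs in $x$ and $L_i w = a$. Then $w$ agrees with $a$, and hence with $a'$, away from the $i$th entry, while
\[
 a'(i) \leq w(i) \leq \min \{ w(i+1),\, b(i) \} = a'(i).
\]
Thus $w = a'$, and exactly one term of $x$ is sent to $v_a$. So $x + L_i x$ runs from $a$ to $b$. Being nonzero, it is a contact element by lemma \ref{lem_operators}.
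\end{proof}

\subsection{Counting}

\begin{proof}[Proof of proposition \ref{prop_count}]
Given a chord diagram on the points $0, \ldots, 2n+1$, put $\epsilon_k = +1$ if $k$ is the smaller end of its chord, and $\epsilon_k = -1$ otherwise. These signs determine the diagram, by matching brackets. Since $\epsilon_0 = +1$ and $\epsilon_{2n+1} = -1$, so do the two words
\[
 a = (-\epsilon_2)(-\epsilon_4) \cdots (-\epsilon_{2n}), \qquad b = \epsilon_1 \epsilon_3 \cdots \epsilon_{2n-1}.
\]
The sum $\epsilon_0 + \cdots + \epsilon_{2k}$ is nonnegative and odd, so $\epsilon_1 + \cdots + \epsilon_{2k} \geq 0$, and equality holds when $k=n$. This last sum is the sum of the first $k$ signs of $b$, minus that of $a$. Hence $a \preceq b$, and we have an injection from diagrams to comparable pairs.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of theorem \ref{thm_main}]
Fix $n$. For each comparable pair $(a,b)$ of words of length $n$, proposition \ref{prop_realise} gives a diagram $\Gamma(a,b)$ whose contact element runs from $a$ to $b$. These contact elements are nonzero. They are distinct, since $a$ and $b$ are recovered as the lexicographically first and last words. So the diagrams $\Gamma(a,b)$ are distinct, and by proposition \ref{prop_count} they exhaust the chord diagrams with $n+1$ chords.

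Thus every contact element is $c(\Gamma(a,b))$ for exactly one comparable pair, that pair is $(w_-,w_+)$, and all its words lie between $w_-$ and $w_+$. Finally, $c(\Gamma(a,b))$ lies in $SFH(T,n+1,e)$ precisely when $a,b \in W(n_-,n_+)$.
\end{proof}

\subsection{An example and a corollary}

The induction computes the inverse bijection. For instance, take $a = {-}{-}{+}{+}$ and $b = {+}{-}{+}{-}$, whose sequences $(w(1),w(2))$ are $(0,0)$ and $(1,2)$. Case 3 applies twice, raising $(0,0)$ to $(0,2)$ and then to $(1,2)$. The contact element is
\[
 (1+L_2)(1+L_1)\, v_{+-+-} = (1+L_2)(v_{-++-} + v_{+-+-}) = v_{--++} + v_{-++-} + v_{+--+} + v_{+-+-}.
\]
Attaching the two corresponding collars $K_2$ to $\Gamma_b$ draws its diagram:
\[
 \{09,\, 18,\, 27,\, 36,\, 45\} \;\mapsto\; \{07,\, 12,\, 36,\, 45,\, 89\} \;\mapsto\; \{07,\, 16,\, 25,\, 34,\, 89\}.
\]

Another result of \cite{M1} can be read off from the construction.

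\begin{cor}[Parity]
A contact element which is not a basis element has an even number of terms.
\end{cor}

\begin{proof}
It is the element constructed in section \ref{sec_induction} for some pair with $a \neq b$. Cases 1 and 2 reduce to a shorter pair of distinct words without changing the number of terms. In case 3, the coefficients of $x$ and of $L_i x$ have the same sum in $\Z_2$, so those of $x + L_i x$ sum to zero.
\end{proof}

\end{document}
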